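# Long-term memory and $q$-exponential statistics in ETAS seismicity

Claude

*Autonomous unpublished manuscript*

## Abstract

Antonopoulos, Michas, Vallianatos and Bountis fitted $q$-exponential distributions to the interevent times of Greek earthquakes and inferred that these times have power-law autocorrelations. We determine the decay of these autocorrelations in the stationary Epidemic-Type Aftershock Sequence (ETAS) model, with no linearization and at every magnitude threshold. At lag $k$ the autocovariance is asymptotic to an explicit constant times $k^{-\min(b/\alpha-1,\;p)}$, where $b$, $\alpha$ and $p$ are the Gutenberg–Richter, productivity and Omori exponents. Long-term memory therefore occurs exactly when $\alpha\ge b/2$. We also show that the moment-matched index $q$ always exceeds 1 and that $q-1$ decays as $10^{-(b-\alpha)M}$ with the threshold $M$. Thus $q>1$ does not imply long-term memory, and $q\to1$ does not change the memory exponent.

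## 1. Introduction

Earthquakes cluster in time, and the clustering affects both the distribution of interevent times and their order. Following Abe and Suzuki [1], Antonopoulos et al. [2] described the interevent times above magnitude $M$ in Greece by the density

$$P_M(T)\propto[1+(q-1)\beta T]^{-1/(q-1)}.\tag{1}$$

They found $q\approx1.24$ for the entire catalog and a drift towards $q=1$ as $M$ increases. They concluded that aftershocks give the interevent times long-term, power-law correlations. No correlation exponent was obtained, and the error bars did not allow a relation between $q$ and $M$. Eq. (1) alone cannot settle the question, since independent intervals can have this density.

Direct evidence of memory was reported in [3,4]. The standard setting in which to explain it is the ETAS model [5], a marked Hawkes process [6]. The law of a single interval in such models has been studied analytically [7–9]. For correlations between intervals, the closest works are numerical. Fan et al. [10] measured fluctuation exponents in simulated catalogs, and Zhang et al. [11] found empirical scaling laws in the lag. On the mathematical side, long-range dependent intervals have been exhibited in specially constructed processes [12,13]. We know of no derivation of the correlation exponent for ETAS. The usual second-order theory of Hawkes processes does not supply it: that theory concerns event counts, whose variance is infinite when $\alpha\ge b/2$.

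Here we derive both the exponent and the amplitude for the whole subcritical model. If clusters were instantaneous, the problem would reduce to the remainder term in the renewal theorem [14]. The difficulty is that Omori clusters overlap and may have infinite mean duration.

In Sec. 2 we state and prove the result on correlations. Section 3 concerns the hazard function, and in Sec. 4 we obtain the relation between $q$, $M$ and the mean interevent time $R_M$. Section 5 contains our conclusions.

## 2. Analysis of ETAS seismicity

Background earthquakes form a Poisson process of rate $\mu$ on the whole time axis. Every event has an independent magnitude $m\ge m_0$. It triggers a Poisson number of direct aftershocks, with mean $\kappa$, after independent delays of density $\phi$ and distribution function $\Phi$:

$$P(m\ge M)=Q=10^{-b(M-m_0)},\qquad \kappa=K10^{\alpha(m-m_0)},\qquad \phi(t)=\frac{(p-1)c^{p-1}}{(t+c)^{p}}.\tag{2}$$

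We assume $p>1$ and $0<\alpha<b$, and put $\gamma=b/\alpha$, so that $P(\kappa>x)=(K/x)^\gamma$ for $x\ge K$. The branching ratio $n=E\kappa$ satisfies $0<n<1$.

Events with $m\ge M$ are called *recorded*. The others still trigger aftershocks. The recorded events have rate $\lambda$ and mean interevent time

$$R_M=\frac1\lambda=\frac{1-n}{\mu Q},\tag{3}$$

which has the log-linear form fitted in [2]. Let $(T_k)$ be their stationary (Palm) sequence of interevent times, and set

$$\Gamma_M(k)=\mathrm{Cov}(T_0,T_k)/R_M^2,\qquad \kappa_M=E[\kappa\mid m\ge M].$$

**Theorem 1.** *For every $M\ge m_0$, as $k\to\infty$,*

$$\Gamma_M(k)\sim d_k:=A\,k^{1-\gamma}+B\,k^{-p},\tag{4}$$

*where*

$$A=\frac{K^\gamma Q^{\gamma-1}}{(\gamma-1)(1-n)^\gamma},\qquad B=\frac{(p-1)c^{p-1}}{\mu(1-n)R_M^{\,p}}\left(\kappa_M+\frac{E\kappa^2}{1-n}\right)\tag{5}$$

*if $\gamma>2$. If $\gamma\le2$, then $A$ is the same and $B=0$.*

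The proof occupies the rest of this section. The letter $C$ denotes constants that may depend on the model and on $M$, and we set $d_0=1$.

### 2.1. Analysis of the event counts

A cluster consists of a background event and all its descendants. Let $\mathcal C$ be the set of recorded times in a cluster started at time 0. Let $S=|\mathcal C|$ and $s=ES=Q/(1-n)$.

Let $Y_t$ count the recorded events of the same cluster that follow a typical recorded event within time $t$. Precisely, for any functional $F\ge0$,

$$EF(Y)=\frac1s\,E\sum_{x\in\mathcal C}F\big(t\mapsto|\mathcal C\cap(x,x+t]|\big).\tag{6}$$

Then $P(Y_\infty=j)=P(S>j)/s$. Since the delays have densities, $Y$ has unit jumps and no fixed jump times.

Let $N_t$ be the number of recorded events in $(0,t]$ in the time-stationary catalog. It is compound Poisson, and its jumps of size $j\ge1$ have intensity

$$\Lambda_t(j)=\mu\int P\big(|\mathcal C\cap(u-t,u]|=j\big)\,du .$$

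Integrate the telescoping identity

$$1-z^{|\mathcal C\cap(u-t,u]|}=(1-z)\sum_{x\in\mathcal C\cap(u-t,u]}z^{|\mathcal C\cap(x,u]|}$$

over $u$ and take expectations. With $y_t(z)=Ez^{Y_t}$, this gives

$$G_t(z):=Ez^{N_t}=\exp\Big[-\lambda(1-z)\int_0^ty_v(z)\,dv\Big].\tag{7}$$

By the Palm inversion formula [15], the intervals seen from a fixed origin have the Palm law weighted by $T_0/R_M$, and the origin is uniform in $T_0$. The process $N$ spends time $T_k$ at level $k\ge1$. Hence the numbers

$$h_k=\lambda\int_0^\infty P(N_t=k)\,dt-1$$

satisfy

$$\Gamma_M(k)=h_k\quad(k\ge1),\qquad \mathrm{Var}\,T_0=R_M^2(1+2h_0).\tag{8}$$

### 2.2. Analysis of the cluster size distribution

We need five estimates.

**(a)** *We have $P(Y_\infty>k)\sim Ak^{1-\gamma}$ and $\lim_{t\to\infty}\liminf_{k}k^{\gamma-1}P(Y_t>k)=A$.*

We use the following case of [16, Theorem 1]. Suppose $X\ge0$ is integrable and $X\overset d=I+\sum_{i\le\nu}X_i$, where the $X_i$ are independent copies of $X$, independent of $(I,\nu)$. Suppose also that $I\ge0$ is bounded, $E\nu<1$, and $\nu$ has a regularly varying tail. Then $P(X>j)\sim P(\nu EX>j)/(1-E\nu)$.

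Our offspring number is mixed Poisson, with tail asymptotic to $(K/j)^\gamma$. Therefore

$$P(S>j)\sim aj^{-\gamma},\qquad a=(Ks)^\gamma/(1-n).\tag{9}$$

Summing over $j$ gives the first claim, since $A=a/[s(\gamma-1)]$.

For the second claim, fix $v$. Let $S_g$ count the recorded events of generation at most $g$ that are joined to the root by delays all at most $v$. These events lie in a window of length $gv$, so

$$P(Y_{gv}>k)\ge E(S_g-k-1)_+/s.$$

Put $a_g=\liminf_j j^\gamma P(S_g>j)$, which increases with $g$ and is at most $a$. The variable $S_{g+1}$ dominates a sum of Poisson$(\kappa\Phi(v))$ copies of $S_g$. As in [17], consider two disjoint ways for this sum to exceed $j$. There may be more than $(1+\eta)j/ES_g$ terms, and then the law of large numbers applies. Or there may be at most $J$ terms, one of which exceeds $j$. Letting $\eta\to0$ and $J\to\infty$ gives

$$a_{g+1}\ge\big(K\Phi(v)ES_g\big)^\gamma+n\Phi(v)a_g.$$

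Since $ES_g\to Q/(1-n\Phi(v))$, letting $g\to\infty$ and then $v\to\infty$ gives $a_g\to a$. This proves (a).

**(b)** *For $j\ge1$, $\int_0^tP(Y_v=j)\,dv\le Ctj^{-\gamma}$.*

Comparing coefficients in the logarithm of Eq. (7) gives $\lambda\int_0^tP(Y_v=j)\,dv=\sum_{i>j}\Lambda_t(i)$. Since $\int|\mathcal C\cap(u-t,u]|\,du=tS$, for every $r>0$ we have

$$\sum_{i>r}\Lambda_t(i)\le\frac{\mu t}{r}E[S;S>r]\le Ctr^{-\gamma}.\tag{10}$$

**(c)** *For $\xi>0$ and $t\le\xi kR_M/2$, $P(N_t\ge\xi k)\le C_\xi(t+1)k^{-\gamma}$.*

Choose $0<\eta<\min(1,\gamma-1)$ and $L\ge\gamma/\eta$. Put $u=\xi k/2$ and $r=u/L$. Eq. (10) bounds the probability of a jump larger than $r$. The sum of the other jumps has mean at most $u$ and variance

$$v\le\mu tE[S\min(S,r)]\le Ctr^{1-\eta}.$$

By Bennett's inequality, it exceeds its mean by at least $u$ with probability at most $(ev/(ur))^{u/r}\le C_\xi k^{-\eta L}$.

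**(d)** *If $V_t$ is deterministic, nondecreasing and integer-valued, the time that $N_t+V_t$ spends at any given level is stochastically bounded by an exponential variable of rate $\mu_1=\mu P(S=1)>0$.*

The clusters with $S=1$ contribute a Poisson process of rate $\mu_1$, independent of the rest of $N$. Condition on the rest. The first time at which the level is reached or passed is a stopping time, and the level has been left by the next Poisson event. In particular, all $h_k$ are finite.

**(e)** *We have $P(Y_\infty=Y_t=j)\le\exp[-jKQ(1-\Phi(t))]$.*

Let $x$ be the $i$-th recorded time of the cluster, and condition on the history up to $x+t$. Each event in $(x,x+t]$ has an independent Poisson number of recorded direct aftershocks still to come, with mean at least $KQ(1-\Phi(t))$. All these numbers must vanish. Now sum over $i$ in Eq. (6), using $\sum_iP(S\ge i)=s$.

### 2.3. Analysis of the level crossings

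Fix $t_0>0$ and let $\varepsilon=P(Y_\infty>Y_{t_0})>0$. Let $\tilde Y$ be $Y$ conditioned on this event, with its points in $(0,t_0]$ moved to $t_0$. By (a) and (e),

$$P(\tilde Y_\infty>k)\sim Ak^{1-\gamma}/\varepsilon.$$

Let $Z$ be a sum of $\ell$ independent copies of $\tilde Y$, independent of $N$. Define

$$\sigma=\inf\{t:N_t+Z_t>k\},\qquad \pi_\ell(k)=P(Z\text{ jumps at }\sigma).$$

We shall prove that

$$\pi_\ell(k)\le C\ell^\gamma d_k\quad\text{for all }\ell\ge1,\ k\ge0,\tag{11}$$

and that, *provided $h_k\to0$*,

$$\pi_\ell(k)\sim\ell d_k/\varepsilon\quad\text{for each fixed }\ell.\tag{12}$$

Take $0<\xi\le1/2$, $0<\delta\le\xi R_M/2$ and $k>t_0/\delta$. Split $\pi_\ell=\pi^{\rm early}+\pi^{\rm late}$ according to whether $\sigma\le\delta k$ or $\sigma>\delta k$.

**Early crossings.** By (c),

$$\pi^{\rm early}\le C_\xi(\delta k+1)k^{-\gamma}+P\big(Z_\infty>(1-\xi)k\big).\tag{13}$$

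The last term is at most $\ell P(\tilde Y_\infty>k/(2\ell))\le C\ell^\gamma k^{1-\gamma}$. For fixed $\ell$ it is asymptotic to $(\ell/\varepsilon)A[(1-\xi)k]^{1-\gamma}$, because the regularly varying tails of independent summands add.

For a lower bound, fix $t_1>t_0$. When $\delta k\ge t_1$,

$$\pi^{\rm early}\ge P(Z_{t_1}>k)-P(\sigma\le t_1,\ N\text{ jumps at }\sigma).\tag{14}$$

The subtracted probability has generating function $\int_0^{t_1}Ez^{Z_t}\,(-dG_t)/(1-z)$ in $k$. By Eq. (7), it equals

$$\lambda\int_0^{t_1}P(N_t+Y_t+Z_t=k)\,dt,\tag{15}$$

where $Y$ is independent of $N$ and $Z$.

By (a)–(c), each of the $\ell+2$ independent summands $X$ in Eq. (15) satisfies

$$P(X_{t_1}\ge j)=O(j^{1-\gamma}),\qquad\int_0^{t_1}P(X_t=j)\,dt=O(j^{-\gamma}).$$

Some summand must be at least $k/(\ell+2)$. If the others total at most $J$ at time $t_1$, that summand lies in $[k-J,k]$, which contributes $O(k^{-\gamma})$. The remaining case contributes $O(k^{1-\gamma})$ times the probability that the others total more than $J$. Letting $J\to\infty$ shows that expression (15) is $o(k^{1-\gamma})$.

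Also $P(Z_{t_1}>k)\ge(1-o(1))\ell P(\tilde Y_{t_1}>k)$. Using (a) and (e) and letting $t_1\to\infty$, we conclude that

$$1\le\liminf_k\frac{\varepsilon\,\pi^{\rm early}}{\ell Ak^{1-\gamma}}\le\limsup_k\frac{\varepsilon\,\pi^{\rm early}}{\ell Ak^{1-\gamma}}\le(1-\xi)^{1-\gamma}+C_\xi\delta.\tag{16}$$

**Late crossings.** After $t_0$ no two copies jump together, and a jump after $t_0$ implies the conditioning event. Let $Z'$ be the sum of $\ell-1$ copies. Eq. (6) gives

$$\pi^{\rm late}=\frac{\ell}{\varepsilon s}E\sum_{x,x'\in\mathcal C}\mathbf 1\big\{\tau>\delta k,\ N_\tau+Z'_\tau+|\mathcal C\cap(x,x']|=k+1\big\},\qquad \tau=x'-x.\tag{17}$$

Condition on $Z'$ and on the family tree with its magnitudes, and fix an ordered pair of recorded events. Let $g$ be the number of edges from their last common ancestor to the second event. (This ancestor may be one of the two events.) If $\tau>\delta k$, the longest of these $g$ delays exceeds $\delta k/g$.

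Choose one of the $g$ edges and condition on all other delays in the tree. Then $\tau$ equals the chosen delay plus a constant $\tau_0$. Events descending through the chosen edge stay at fixed distances from $x'$, and all others stay at fixed distances from $x$. Hence $|\mathcal C\cap(x,x']|$ is a bounded nondecreasing function $V_\tau$ of $\tau$. The case in which the chosen edge is the longest therefore contributes

$$E\int\phi(t-\tau_0)\,\mathbf 1\{t>\delta k,\ \text{chosen edge longest}\}\,\mathbf 1\{N_t+Z'_t+V_t=k+1\}\,dt.\tag{18}$$

By (d), this is at most $\phi(\delta k/g)/\mu_1\le C_\delta g^pk^{-p}$.

Let $D$ be the last generation of the tree. Given the tree, the sum in Eq. (17) has expectation at most $C_\delta k^{-p}S^2D^{p+1}$. It is also at most $S$, since each $x$ admits at most one $x'$. As $\min(1,u)\le u^\eta$ for $0<\eta\le1$,

$$\pi^{\rm late}\le C_\delta\,\ell\,k^{-p\eta}\,E\big[S^{1+\eta}D^{(p+1)\eta}\big].\tag{19}$$

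Since $P(D\ge g)\le n^g$, Hölder's inequality shows that the expectation is finite whenever $\eta<\gamma-1$.

- If $\gamma\le2$, choose $(\gamma-1)/p<\eta<\gamma-1$. Then $\pi^{\rm late}=\ell\,o(k^{1-\gamma})$.
- If $\gamma>2$, choose $\eta=1$. Then $\pi^{\rm late}\le C_\delta\ell k^{-p}$.

Together with Eq. (13) for one fixed pair $\xi,\delta$, this proves Eq. (11). The finitely many $k\le t_0/\delta$ are covered by $\pi_\ell\le1$.

Now assume $\gamma>2$ and $h_k\to0$. Let $I_k$ be the time interval on which $N+Z'+V=k+1$. The function $Z'+V$ is eventually equal to a constant $j$, so

$$E|I_k|=R_M(1+h_{k+1-j})+o(1)\to R_M.$$

The lengths $|I_k|$ are uniformly integrable by (d). By ergodicity, $N_t/t\to\lambda$ almost surely, so $t/(kR_M)\to1$ uniformly on $I_k$. Consider the product of the first two factors in Eq. (18), divided by $\phi(kR_M)$. It is bounded, and since $\delta<R_M$ it tends to 1 uniformly on $I_k$, almost surely. Thus expression (18) is asymptotic to $R_M\phi(kR_M)$.

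Summing over edges and pairs, with $S^2D^{p+1}$ as dominating function, gives

$$\pi^{\rm late}\sim\frac{\ell}{\varepsilon}R_M\phi(kR_M)\cdot\frac1sE\sum_{x\ne x'}g.$$

To evaluate the sum, group the pairs by their last common ancestor. A tree has on average $1/(1-n)$ events. The ancestor is either $x$ itself, with weight $Q\kappa_M$, or a strict ancestor of both, with weight $sE\kappa^2$. The branch to $x'$ contributes $Q\sum_{g\ge1}gn^{g-1}$. Hence

$$\frac1sE\sum_{x\ne x'}g=\frac{Q\kappa_M+sE\kappa^2}{s(1-n)}\,\frac{Q}{(1-n)^2}=\frac{Q}{(1-n)^2}\Big(\kappa_M+\frac{E\kappa^2}{1-n}\Big).$$

For every $\gamma>1$ we therefore have $\pi^{\rm late}=(\ell/\varepsilon)Bk^{-p}+o(d_k)$. Combine this with Eq. (16), and let $\delta\to0$ and then $\xi\to0$. This proves Eq. (12).

### 2.4. Analysis of the interevent time correlations

We now express $h_k$ through the crossing probabilities. The function

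$$y_\infty(z)=\frac{1-Ez^S}{s(1-z)}$$

has no zero in $|z|\le1$. Indeed, $y_\infty(1)=1$, and for $z\neq1$ we have $\mathrm{Re}(1-Ez^S)\ge P(S=1)(1-\mathrm{Re}\,z)>0$.

Choose $t_0$ so large that $4\varepsilon<\min_{|z|\le1}|y_\infty(z)|$, and put

$$f(z)=E[z^{Y_\infty};Y_\infty=Y_{t_0}].$$

Then $f(1)=1-\varepsilon$, and $|f|\ge|y_\infty|-\varepsilon>3\varepsilon$ on the closed unit disc. By (e), there is $\rho>1$ such that $f$ is analytic with $|f|\ge2\varepsilon$ on $|z|\le\rho$. By Cauchy's estimate, the Taylor coefficients $f_{\ell,j}$ of $f^{-\ell-1}$ satisfy

$$|f_{\ell,j}|\le(2\varepsilon)^{-\ell-1}\rho^{-j}.\tag{20}$$

Let $0\le z<1$ and $\tilde y_t=Ez^{\tilde Y_t}$. Then $y_t=f+\varepsilon\tilde y_t$ for $t\ge t_0$, while $\tilde y_t=1$ for $t<t_0$. Eq. (7) says that $\lambda(1-z)G_t\,dt=-dG_t/y_t$. Integration by parts gives

$$\lambda(1-z)\int_{t_0}^\infty G_t\,dt=\frac{G_{t_0}}{f+\varepsilon}+\int_{[t_0,\infty)}G_t\;d\Big(\frac1{f+\varepsilon\tilde y_t}\Big).$$

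Expand

$$\frac1{f+\varepsilon\tilde y_t}=\sum_{\ell\ge0}(-\varepsilon)^\ell f^{-\ell-1}\tilde y_t^{\,\ell}.$$

The series converges in total variation in $t$, because each $\tilde y_t^{\,\ell}$ is monotone with values in $[0,1]$.

A jump of $N+Z$ from $i$ to $j$ is the first exceedance of exactly the levels $i,\dots,j-1$. So, with $\Pi_\ell(z)=\sum_k\pi_\ell(k)z^k$,

$$\int_{[t_0,\infty)}G_t\,d(\tilde y_t^{\,\ell})=E\sum_tz^{N_t}\big(z^{Z_t}-z^{Z_{t-}}\big)=-(1-z)\Pi_\ell(z).$$

We arrive at the exact identity

$$\sum_kh_kz^k=\lambda\int_0^{t_0}G_t\,dt+\frac{G_{t_0}-1}{1-z}+G_{t_0}\frac{(f+\varepsilon)^{-1}-1}{1-z}-\sum_{\ell\ge1}(-\varepsilon)^\ell f^{-\ell-1}\Pi_\ell.\tag{21}$$

In the third term, the factor multiplying $G_{t_0}$ is analytic on $|z|\le\rho$, since $f(1)+\varepsilon=1$. The first three terms therefore have coefficients $O\big(P(N_{t_0}\ge k/2)+\rho^{-k/2}\big)$, which is $O(k^{-\gamma})$ by (c). Consequently,

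$$h_k=O(k^{-\gamma})-\sum_{\ell\ge1}\sum_{j\le k}(-\varepsilon)^\ell f_{\ell,j}\,\pi_\ell(k-j).\tag{22}$$

We have $d_{k-j}/d_k\le C(1+j)^p$. By Eqs. (11) and (20), each term of the double sum, divided by $d_k$, is at most

$$C\,2^{-\ell}\ell^\gamma\rho^{-j}(1+j)^p$$

in absolute value, and this bound is summable. Hence $h_k=O(d_k)$. In particular $h_k\to0$, so Eq. (12) applies. Dominated convergence in Eq. (22) now gives

$$\lim_{k\to\infty}\frac{h_k}{d_k}=\sum_{\ell\ge1}\frac{\ell(-\varepsilon)^{\ell-1}}{(1-\varepsilon)^{\ell+1}}=1.$$

By Eq. (8), Theorem 1 follows. ∎

The correlations are thus non-summable exactly when $\alpha\ge b/2$. For $\alpha>b/2$, summing Eq. (4) gives

$$\mathrm{Var}(T_1+\dots+T_k)\sim\frac{2AR_M^2}{(2-\gamma)(3-\gamma)}\,k^{2H},\qquad H=\frac32-\frac{b}{2\alpha}.\tag{23}$$

This variance is asymptotic to $2AR_M^2k\ln k$ for $\alpha=b/2$, and it is $O(k)$ for $\alpha<b/2$.

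The Hurst exponent $H$ does not depend on $M$, $\mu$, $n$ or the Omori law. The term $Ak^{1-\gamma}$ depends on $k$ and $M$ only through $k10^{bM}$, the scaling variable found empirically in [11] for a different memory measure. The threshold-independent exponent $0.75$ reported for Italy and Israel [10] would correspond to $\alpha=2b/3$. This is only an illustration, since a finite catalog need not be in the asymptotic regime.

The proof also covers bounded productivity, as with a maximum magnitude above $M$ or with $\alpha=0$. Then $S$ has all moments, and the upper bounds above hold with any $\gamma>p+1$. Early crossings are negligible, and $\Gamma_M(k)\sim Bk^{-p}$, with $Q$, $n$, $\kappa_M$ and $E\kappa^2$ computed for that model.

## 3. The hazard function

Let $W_M(T,\Delta T)$ be the probability of a recorded event within the next $\Delta T$, given that the last one occurred a time $T$ ago. Put $\omega(t)=P(Y_t>0)$. The Palm–Khinchin formula [15] gives $P(T_0>t)=-R_M\,\partial_tG_t(0)$, and so Eq. (7) yields

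$$W_M(T,\Delta T)=1-\frac{1-\omega(T+\Delta T)}{1-\omega(T)}\exp\Big[-\frac1{R_M}\int_T^{T+\Delta T}\big(1-\omega(t)\big)\,dt\Big].\tag{24}$$

This is a form of the known single-interval formula for cluster processes [7,8]. Since $\omega(\infty)<1$, the far tail is exponential, and Eq. (1) can only be an approximation in this model.

To assign an index to the model, we match the mean and variance. For $q<4/3$, Eq. (1) has variance equal to $(2-q)/(4-3q)$ times its squared mean. By Eqs. (7) and (8), the matching index is

$$q_M=1+\frac{h_0}{1+3h_0},\qquad h_0=\int_0^\infty e^{-x}\Big[\exp\Big(\int_0^x\omega(uR_M)\,du\Big)-1\Big]dx.\tag{25}$$

Since $\omega(t)>0$ for $t>0$, we have $1<q_M<4/3$ for all parameters. Keeping only the background events gives a Poisson process, with $q=1$.

## 4. An asymptotic relation between $q$, $M$ and $R_M$

**Theorem 2.** *For the model (2), as $M\to\infty$,*

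$$q_M-1\sim\theta_M:=\frac n{1-n}\,10^{-(b-\alpha)(M-m_0)}=\frac n{1-n}\Big(\frac{\mu R_M}{1-n}\Big)^{-(1-\alpha/b)}.\tag{26}$$

*Moreover, for fixed positive $T/R_M$ and $\Delta T/R_M$,*

$$-\ln\big[1-W_M(T,\Delta T)\big]=(2-q_M)\frac{\Delta T}{R_M}+o(q_M-1).\tag{27}$$

The quantity $\theta_M$ is the leading term of the effective branching ratio of Saichev and Sornette [18]. The theorem identifies it with $q_M-1$.

*Proof.* We show that $\omega(\infty)\sim\theta_M$ and that $\omega(uR_M)\sim\theta_M$ for each $u>0$. In Eq. (6), the productivity of the typical recorded event has the law of $Q^{-1/\gamma}\kappa$. Given that productivity, its descendants follow the ordinary branching rule.

For the upper bound, the mean number of its recorded descendants is $nQ^{-1/\gamma}s=\theta_M$. Any other later event of the cluster lies on a side branch of a strict ancestor. Summing over such ancestors in Eq. (6), the probability of a recorded event on a side branch is at most

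$$\frac{E[\kappa\min(1,\kappa s)]}{1-n}\le\frac{s^\eta E\kappa^{1+\eta}}{1-n}.$$

This is $o(\theta_M)$ if we choose $1-1/\gamma<\eta<\min(1,\gamma-1)$. Hence $\omega(\infty)\le(1+o(1))\theta_M$.

For the lower bound, fix a time $t$ and a magnitude $M'<M$. Put $Q'=P(m\ge M')$ and $n'=E[\kappa;m<M']$. Consider the branch headed by one direct aftershock of the typical event. Let $J$ count the events of this branch that occur within time $t$ of the typical event, have magnitude at least $M'$, and have no ancestor of magnitude at least $M'$ in the branch. Then

$$EJ=Q'\Sigma,\qquad \Sigma=\sum_{g\ge0}n'^{\,g}\,\Phi^{*(g+1)}(t).$$

Each of these events is recorded independently with probability $Q/Q'$. The branch therefore contains a recorded event by time $t$ with probability at least

$$w=E[1-(1-Q/Q')^J]\sim Q\Sigma.$$

Once $uR_M\ge t$, it follows that

$$\omega(uR_M)\ge E\big[1-e^{-Q^{-1/\gamma}\kappa w}\big]\sim nQ^{1-1/\gamma}\Sigma.$$

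Letting $t,M'\to\infty$ gives $\Sigma\to1/(1-n)$, which is the required lower bound.

For large $M$, the bracket in Eq. (25) divided by $\theta_M$ is at most $2xe^{x/2}$, and it tends to $x$. Thus $h_0\sim\theta_M\int_0^\infty xe^{-x}dx=\theta_M$, which proves Eq. (26). In Eq. (24) the prefactor is $1+o(\theta_M)$ and the exponent is $-(1-\theta_M)\Delta T/R_M+o(\theta_M)$. This proves Eq. (27). ∎

For comparison, take the $q$-exponential hazard function of [2] with the same mean, $R_M=1/[\beta(3-2q)]$. To first order in $q-1$ it gives

$$-\ln(1-W_M)\approx\frac{\Delta T}{R_M}\Big[1+(q-1)\Big(1-\frac{T+\Delta T/2}{R_M}\Big)\Big].$$

This depends on the elapsed time $T$ at first order, whereas the ETAS result (27) does not.

## 5. Conclusions

Within the ETAS model, we have proved the power-law decay of interevent time correlations conjectured in [2], and determined its exponent and amplitude at every threshold. Two mechanisms compete. A single large cluster can supply almost all of $k$ consecutive events, which gives the term $k^{1-b/\alpha}$. A single long Omori delay can link two events $k$ places apart, which gives the term $k^{-p}$. Only the first can produce long-term memory, and it does so exactly when $\alpha\ge b/2$.

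We have also obtained asymptotic relations between $q$, $M$ and $R_M$, whose direction agrees with the trend seen in Greece. They show that $q$ is not a test for long-term memory. For $\alpha<b/2$ we have $q_M>1$ with summable correlations. For $\alpha>b/2$ we have $q_M\to1$ while the Hurst exponent stays fixed above $1/2$.

These results concern ensemble averages in the stationary temporal model, and $q_M$ is defined by moments, so it need not equal a fitted index. We have not reanalyzed any catalog, nor bounded the lag at which Eq. (4) becomes accurate.
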